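\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\mrT}{\mathrm{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\dCat}{{\dagger}\mathrm{Cat}}
\newcommand{\ICat}{\mathrm{ICat}}
\newcommand{\PCat}{\mathrm{PCat}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\fix}{\mathrm{fix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Dagger categories and positivity via square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

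\begin{document}

\maketitle

\begin{abstract}
A dagger structure can be encoded, in a way that is invariant under equivalence, by a coherent anti-involution and a class of ``positive'' Hermitian fixed points.
Stehouwer and Steinebrunner made this precise as a biequivalence of $2$-categories.
We give a short proof of their theorem, including the underlying $2$-adjunction and the non-invertible $2$-morphisms.
It rests on one observation: if the structure isomorphism of an involutive functor between dagger categories has the form $u^\dagger u$, then conjugation by $u$ turns it into a dagger functor.
Both the unit and the counit of the adjunction are inverted in this way.
\end{abstract}

\tableofcontents

\section{Dagger categories and positivity}

There are two ways to make the inner products of finite-dimensional Hilbert spaces visible to category theory.
The first is to record the adjoint of every operator.
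This leads to \emph{dagger categories}, in which each $f\colon x \to y$ has a partner $f^\dagger\colon y \to x$, subject to $\id^\dagger = \id$, $(gf)^\dagger = f^\dagger g^\dagger$ and $f^{\dagger\dagger} = f$.
They are the objects of a $2$-category $\dCat$.
Its $1$-morphisms are the \emph{dagger functors}, which satisfy $G(f^\dagger) = (Gf)^\dagger$, and its $2$-morphisms are the \emph{isometric} natural transformations, which satisfy $\alpha_x^\dagger \alpha_x = \id$.

The second way is to record the contravariant functor $V \mapsto \overline{V}^*$, and to mark those isomorphisms $V \to \overline{V}^*$ that are positive definite Hermitian forms.
The functor alone gives an object of the $2$-category $\ICat$ of anti-involutive categories.
With the marking it gives an object of the $2$-category $\PCat$ of anti-involutive categories with a positivity notion.
The main theorem of Stehouwer and Steinebrunner says that the two approaches agree.\footnote{Definitions and numbering refer to the corrected arXiv version of \cite{SS}. All categories are small with respect to a fixed universe, and we use the axiom of choice.}
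Its terms are defined in Sections \ref{sec:defs} and \ref{sec:herm}.

\begin{thm}[{\cite[Theorems 1.4 and 5.14]{SS}}]\label{thm:main}
There is a $2$-adjunction $\mrT\colon \dCat \rightleftarrows \ICat :\! \Herm$, and it lifts to a $2$-adjunction
\[
    \mrT_\pos\colon \dCat \rightleftarrows \PCat :\! \Herm_\pos
\]
whose unit and counit are equivalences at every object.
Thus $\mrT_\pos$ and $\Herm_\pos$ are inverse biequivalences.
Both commute with the forgetful functors to $\Cat$, the former strictly and the latter up to the counit.
\end{thm}

This note gives a simpler proof, modelled on the classical unitarisation of group representations.
If a representation $F$ on a Hilbert space preserves a second inner product $\langle -, \varphi\, - \rangle$, one writes $\varphi = u^\dagger u$ and finds that $uFu^{-1}$ is unitary.
The same calculation turns a morphism of $\PCat$ between dagger categories into a dagger functor (Lemma \ref{lem:root}).
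This shows at once that $\mrT_\pos$ is an equivalence on Hom-categories.
It also shows that a section of the counit, which we write down, is an inverse.

The longest step of the original argument is the diagram chase proving that any involutive functor which is an equivalence of categories has an involutive inverse \cite[Lemma 2.6]{SS}.
We do not need that result.
Nor do we need the criteria for equivalences in $\dCat$ and $\PCat$ used there (\cite[Lemma 5.1]{Vicary} and \cite[Remark 5.13]{SS}).
The verifications that $\Herm$ is a $2$-functor and that the triangle identities hold are replaced by a universal property that can be read off from the definitions.
The only result we quote is the construction of a right adjoint from universal arrows.

Several ingredients come from earlier work.
The definitions, the Hermitian completion and the unit and counit are those of \cite{SS}, which builds on Freed--Hopkins \cite[Definition B.14]{FH} and on a suggestion of LeFanu Lumsdaine \cite{MO}.
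The first isomorphism of Lemma \ref{lem:universal} appears in \cite[Section 2.1]{Stehouwer} as a consequence of the adjunction; we argue in the other direction.
Cockett, Kumar and Srinivasan \cite{CKS} compare dagger categories with ``unitary categories'', in which every object has one chosen fixed point and functors preserve it exactly.
The formula for our section is that of their comparison functor.
One fixed point per object does not determine a positivity notion, however (Example \ref{ex:signs}), so their result is a different one.
What accounts for the remaining fixed points is equation \eqref{eq:iota}, an identity also used in the proof of \cite[Lemma 4.4]{SS}.
For a monoidal version of the theorem see \cite{Stehouwer}, and for higher categorical versions see \cite{Ferrer, Akasaka}.

The proof occupies Sections \ref{sec:herm} and \ref{sec:roots}.
In Section \ref{sec:applications} we deduce the other two comparison theorems announced in the introduction of \cite{SS}.

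\section{Anti-involutions and positivity notions}\label{sec:defs}

We recall the definitions from \cite{SS}, writing each axiom as an equation.

\begin{defn}
An \emph{anti-involutive category} is a category $\calC$ with a contravariant endofunctor $d$ and a natural isomorphism $\eta_x\colon x \to ddx$ satisfying $d(\eta_x) \circ \eta_{dx} = \id_{dx}$.
An \emph{involutive functor} $(F,\varphi)$ is a functor $F$ with \emph{structure isomorphisms} $\varphi_x\colon Fdx \to dFx$ such that, for all $f\colon x \to y$,
\begin{align}
    \varphi_x \circ F(df) &= d(Ff) \circ \varphi_y, \tag{N}\label{eq:N}\\
    \varphi_{dx} \circ F(\eta_x) &= d(\varphi_x) \circ \eta_{Fx}. \tag{C}\label{eq:C}
\end{align}
The composite $(G,\psi) \circ (F,\varphi)$ is $GF$ with structure isomorphisms $\psi_{Fx} \circ G(\varphi_x)$.
A natural transformation $\alpha\colon (F,\varphi) \Rightarrow (F',\varphi')$ is \emph{involutive} if
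\begin{equation}
    \varphi_x = d(\alpha_x) \circ \varphi'_x \circ \alpha_{dx}. \tag{I}\label{eq:I}
\end{equation}
These form the $2$-category $\ICat$.
\end{defn}

Solving \eqref{eq:I} for $\varphi'_x$ shows that the inverse of an involutive natural isomorphism is involutive.

\begin{defn}
A \emph{Hermitian fixed point} on $x$ is an isomorphism $h\colon x \to dx$ with $h = dh \circ \eta_x$.
Its \emph{transfer} along an isomorphism $g\colon x' \to x$ is $dg \circ h \circ g$.
A \emph{positivity notion} $P$ assigns to each object $x$ a non-empty set $P_x$ of Hermitian fixed points on $x$, called \emph{positive}, such that transfers of positive fixed points are positive.

The $2$-category $\PCat$ has the pairs $(\calC,P)$ as objects.
A $1$-morphism is an involutive functor that \emph{preserves positivity}: $\varphi_x \circ Fh$ is positive whenever $h \in P_x$.
All involutive natural transformations are allowed as $2$-morphisms.
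\end{defn}

\begin{ex}\label{ex:T}
A dagger category $\calD$ gives an anti-involutive category $\mrT\calD$ with $d = \dagger$ and $\eta = \id$, and a dagger functor $G$ gives an involutive functor $\mrT G = (G,\id)$.
For two such functors \eqref{eq:I} reads $\id = \alpha_x^\dagger \alpha_x$.
So $\mrT\colon \dCat \to \ICat$ is a $2$-functor that is fully faithful on Hom-categories.

The Hermitian fixed points of $\mrT\calD$ are the self-adjoint automorphisms $h\colon x \to x$.
By a \emph{square root} of $h$ we mean an isomorphism $u\colon x \to y$, to any object $y$, with $h = u^\dagger u$.
Declare $h$ positive if it has a square root.
Identities are positive, and $g^\dagger (u^\dagger u) g = (ug)^\dagger (ug)$, so this is a positivity notion.
Dagger functors preserve square roots, so $\mrT$ lifts to a $2$-functor $\mrT_\pos\colon \dCat \to \PCat$.
\end{ex}

\section{Functors into the Hermitian completion}\label{sec:herm}

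When the source of an involutive functor is a dagger category, each of \eqref{eq:N}, \eqref{eq:C} and \eqref{eq:I} becomes a familiar condition in the following category.

\begin{defn}
The \emph{Hermitian completion} $\Herm\calC$ of an anti-involutive category has as objects the pairs $(x,h)$, where $h$ is a Hermitian fixed point on $x$.
A morphism $f\colon (x,h) \to (y,k)$ is any morphism $x \to y$ of $\calC$, and its adjoint is
\begin{equation}\label{eq:adjoint}
    f^\dagger = h^{-1} \circ df \circ k.
\end{equation}
Given a positivity notion $P$, we write $\Herm_\pos(\calC,P)$ for the full subcategory of pairs with $h \in P_x$.
\end{defn}

Both are dagger categories.
Indeed, \eqref{eq:adjoint} preserves identities and reverses composition because $d$ does, and
\[
    f^{\dagger\dagger} = k^{-1} \circ dk \circ ddf \circ (dh)^{-1} \circ h = \eta_y^{-1} \circ ddf \circ \eta_x = f.
\]

\begin{lem}\label{lem:universal}
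Let $\calD$ be a dagger category and $\calC$ an anti-involutive category.
For a functor $G\colon \calD \to \Herm\calC$, write $Gx = (Fx,\varphi_x)$ and $Gf = Ff$.
Then $G \mapsto (F,\varphi)$, $\alpha \mapsto \alpha$ is an isomorphism of categories
\[
    \Hom_{\dCat}(\calD, \Herm\calC) \cong \Hom_{\ICat}(\mrT\calD, \calC).
\]
For each positivity notion $P$ on $\calC$ it restricts to an isomorphism
\[
    \Hom_{\dCat}(\calD, \Herm_\pos(\calC,P)) \cong \Hom_{\PCat}(\mrT_\pos\calD, (\calC,P)).
\]
\end{lem}

\begin{proof}
On either side, an object consists of a functor $F\colon \calD \to \calC$ and isomorphisms $\varphi_x\colon Fx \to dFx$.
The conditions match, since with source $\mrT\calD$:
\begin{itemize}
    \item \eqref{eq:C} reads $\varphi_x = d(\varphi_x) \circ \eta_{Fx}$, that is, $(Fx,\varphi_x)$ is an object of $\Herm\calC$;
    \item \eqref{eq:N} reads $\varphi_x \circ F(f^\dagger) = d(Ff) \circ \varphi_y$, that is, $G(f^\dagger) = (Gf)^\dagger$;
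    \item \eqref{eq:I} reads $\varphi_x = d(\alpha_x) \circ \varphi'_x \circ \alpha_x$, that is, $\alpha_x^\dagger \alpha_x = \id$.
\end{itemize}
If $(F,\varphi)$ preserves positivity, then $\varphi_x = \varphi_x \circ F(\id_x)$ is positive.
Conversely, suppose that every $\varphi_x$ is positive, and let $u\colon x \to y$ be an isomorphism.
By \eqref{eq:N}, $\varphi_x \circ F(u^\dagger u) = d(Fu) \circ \varphi_y \circ Fu$ is a transfer of $\varphi_y$, hence positive.
\end{proof}

The identity of $\Herm\calC$ corresponds to the involutive functor
\[
    K\colon \mrT\Herm\calC \to \calC, \qquad (x,h) \mapsto x, \quad f \mapsto f,
\]
whose structure isomorphism at $(x,h)$ is $h$.
Likewise, the identity of $\Herm_\pos(\calC,P)$ corresponds to the restriction of $K$, which therefore preserves positivity.
By the formula for composites, both isomorphisms of the lemma are given by $K \circ \mrT(-)$.

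We now use the standard construction of an adjoint \cite[Section 1.11]{Kelly}.
Let $L$ be a $2$-functor, and suppose that each object $b$ of its target has a $1$-morphism $K_b\colon LRb \to b$ for which $K_b \circ L(-)\colon \Hom(a,Rb) \to \Hom(La,b)$ is an isomorphism of categories for all $a$.
Then $R$ extends to a right $2$-adjoint of $L$ with counit $K$.
Its value on a $1$- or $2$-morphism $\xi$ is determined by $K \circ LR\xi = \xi \circ K$, and the unit $U$ by $K \circ LU = \id$.
In our two cases this gives the following.

\begin{cor}\label{cor:adjunction}
There is a $2$-adjunction $\mrT \dashv \Herm$ with counit $K$, where
\[
    \Herm(F,\varphi)(x,h) = (Fx, \varphi_x \circ Fh), \quad (\Herm\alpha)_{(x,h)} = \alpha_x, \quad Ux = (x,\id_x),
\]
and on morphisms $\Herm(F,\varphi)f = Ff$ and $Uf = f$.
It lifts to a $2$-adjunction $\mrT_\pos \dashv \Herm_\pos$, given by the same formulas restricted to positive fixed points. \qed
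\end{cor}

These are exactly the $2$-functors, unit and counit of \cite{SS}.

\section{Choosing square roots}\label{sec:roots}

It remains to invert the unit and counit of the lifted adjunction.
One lemma serves for both.

\begin{lem}\label{lem:root}
Let $\calE$ and $\calD$ be dagger categories and $(F,\varphi)\colon \mrT\calE \to \mrT\calD$ an involutive functor.
Suppose that each $\varphi_x$ has a square root $u_x$.
Let $F^u x$ be the target of $u_x$, and put $F^u f = u_y \circ Ff \circ u_x^{-1}$ for $f\colon x \to y$.
Then $F^u$ is a dagger functor, and $u\colon (F,\varphi) \Rightarrow \mrT F^u$ is an involutive natural isomorphism.
\end{lem}

\begin{proof}
By construction $F^u$ is a functor and $u$ is a natural isomorphism.
Equation \eqref{eq:N} says $u_x^\dagger u_x\, F(f^\dagger) = (Ff)^\dagger\, u_y^\dagger u_y$, so
\[
    F^u(f^\dagger) = u_x\, F(f^\dagger)\, u_y^{-1} = (u_x^\dagger)^{-1} (Ff)^\dagger\, u_y^\dagger = (F^u f)^\dagger.
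\]
Equation \eqref{eq:I} for $u$ is the hypothesis $\varphi_x = u_x^\dagger u_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two adjunctions are those of Corollary \ref{cor:adjunction}.

\medskip\noindent\emph{The unit.}
For dagger categories $\calE$ and $\calD$, the functor
\[
    \mrT_\pos\colon \Hom_{\dCat}(\calE,\calD) \to \Hom_{\PCat}(\mrT_\pos\calE, \mrT_\pos\calD)
\]
is fully faithful by Example \ref{ex:T}.
It is essentially surjective by Lemma \ref{lem:root}: if $(F,\varphi)$ preserves positivity, then $\varphi_x = \varphi_x \circ F(\id_x)$ has a square root.
The adjunction identifies this functor with composition with the unit $U_\calD$.
As it is an equivalence for every $\calE$, so is $U_\calD$.\footnote{This is the usual Yoneda argument. Taking for $\calE$ the target of $U = U_\calD$ gives $V$ with $UV \cong \id$. Then $UVU \cong U$, and the case $\calE = \calD$ gives $VU \cong \id$.}

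\medskip\noindent\emph{The counit.}
Let $\calH = \Herm_\pos(\calC,P)$, and choose $s_x \in P_x$ for every object $x$ of $\calC$.
Define $(S,\sigma)\colon \calC \to \mrT\calH$ by
\[
    Sx = (x,s_x), \qquad Sf = f, \qquad \sigma_x = s_x^{-1}\colon (dx,s_{dx}) \to (x,s_x).
\]
This is an involutive functor, since \eqref{eq:adjoint} gives \eqref{eq:N} and \eqref{eq:C}:
\begin{gather*}
    (Sf)^\dagger \circ \sigma_y = s_x^{-1} \circ df = \sigma_x \circ S(df), \\
    \sigma_x^\dagger = s_{dx}^{-1} \circ (ds_x)^{-1} \circ s_x = \sigma_{dx} \circ S(\eta_x).
\end{gather*}
The composite $K \circ (S,\sigma)$ is the identity, its structure isomorphism being $s_x \circ s_x^{-1}$.

For $h \in P_x$, let $\iota_{(x,h)}\colon (x,s_x) \to (x,h)$ be the isomorphism of $\calH$ given by $\id_x$.
By \eqref{eq:adjoint},
\begin{equation}\label{eq:iota}
    \sigma_x \circ Sh = s_x^{-1} \circ h = \iota_{(x,h)}^\dagger \circ \iota_{(x,h)}.
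\end{equation}
We read this equation in two ways.
First, its left side is the image of the fixed point $h$ under $(S,\sigma)$, so $(S,\sigma)$ preserves positivity.
Second, its left side is the structure isomorphism of $(S,\sigma) \circ K$ at $(x,h)$.
Since $(SK)^\iota = \id_\calH$, Lemma \ref{lem:root} gives an involutive isomorphism $(S,\sigma) \circ K \cong \id$.
Hence $K\colon \mrT_\pos\calH \to (\calC,P)$ is an equivalence in $\PCat$.

\medskip\noindent\emph{The forgetful functors.}
The $2$-functor $\mrT_\pos$ does not change underlying categories, functors or natural transformations.
Applying the forgetful functor to the counit therefore gives a $2$-natural family of equivalences of categories $\Herm_\pos(\calC,P) \to \calC$.
\end{proof}

The isomorphisms $\iota_{(x,h)}$ use all the objects of $\calH$.
The next example shows that one cannot make do with the image of $S$.

\begin{ex}\label{ex:signs}
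Let $\calC$ be the group $\{\pm 1\}$, viewed as a category with one object, with $d$ and $\eta$ trivial and $P = \{\pm 1\}$.
The only dagger on $\calC$ is the identity, and for it only $1$ has a square root.
A faithful involutive functor is injective on the fixed points of each object, so no dagger on $\calC$ itself gives an object of $\PCat$ equivalent to $(\calC,P)$.
In particular, no inverse of $\mrT_\pos$ commutes strictly with the forgetful functors.
\end{ex}

\section{Applications to dagger functors and indefinite categories}\label{sec:applications}

For an anti-involutive category $\calC$, let $\calC^\fix$ be the category of all objects of $\Herm\calC$ and the isometries between them.

\begin{cor}[{\cite[Theorem 1.5]{SS}}]
For dagger categories $\calE$ and $\calD$, the formula $dF = \dagger \circ F \circ \dagger$ gives an anti-involution of $\Fun(\calE,\calD)$.
The functor
\[
    \Hom_{\dCat}(\calE,\calD) \to \Fun(\calE,\calD)^\fix, \qquad G \mapsto (G,\id),
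\]
is fully faithful, and $(F,\varphi)$ lies in its essential image exactly when it preserves positivity.
\end{cor}

\begin{proof}
On natural transformations put $(d\alpha)_x = \alpha_x^\dagger$.
Then $dd = \id$, and we take $\eta = \id$.
A Hermitian fixed point on $F$ is a natural isomorphism $\varphi\colon F \Rightarrow dF$ with self-adjoint components.
Naturality at $f^\dagger$ is \eqref{eq:N}, self-adjointness is \eqref{eq:C}, and the isometry condition is \eqref{eq:I}.
So $\Fun(\calE,\calD)^\fix = \Hom_{\ICat}(\mrT\calE,\mrT\calD)$, and the functor is fully faithful by Example \ref{ex:T}.
By Lemma \ref{lem:root} and \eqref{eq:I}, $(F,\varphi)$ is isomorphic to some $(G,\id)$ if and only if every $\varphi_x$ has a square root.
By Lemma \ref{lem:universal}, this holds if and only if $(F,\varphi)$ preserves positivity.
\end{proof}

A dagger category is \emph{indefinite} if each of its self-adjoint automorphisms has a square root.
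The comparison for such categories is the case of Theorem \ref{thm:main} in which every fixed point is positive.

\begin{cor}[{\cite[Theorem 1.3]{SS}}]
Under $\mrT \dashv \Herm$, indefinite dagger categories are biequivalent to anti-involutive categories that have a Hermitian fixed point on every object.
\end{cor}

\begin{proof}
Every object of $\mrT\calD$ has the fixed point $\id$.
If $a$ is a self-adjoint automorphism of $(x,h) \in \Herm\calC$, then $\Herm K$ sends $((x,h),a)$ to the object $(x,ha)$, and $\id_x\colon (x,h) \to (x,ha)$ is a square root of $a$.
So $\Herm\calC$ is indefinite, and the adjunction restricts to the two full sub-$2$-categories.

Transfers of Hermitian fixed points are Hermitian fixed points, since
\[
    d(dg \circ h \circ g) \circ \eta_{x'} = dg \circ dh \circ \eta_x \circ g = dg \circ h \circ g.
\]
Hence, if every object of $\calC$ has a fixed point, all fixed points together form a positivity notion, for which $\Herm_\pos = \Herm$.
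For indefinite $\calD$ this is the positivity notion of $\mrT_\pos\calD$.
The unit and counit of the restricted adjunction are therefore equivalences by Theorem \ref{thm:main}.
\end{proof}

\end{document}
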